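\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\uo}{\mathbin{\underline{\otimes}}}
\newcommand{\act}[1]{\langle #1\rangle}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Quantum multi-brace algebras as braided formal group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jian and Rosso that the tensor
space of a quantum multi-brace algebra is a braided Hopf algebra. The
multi-brace operations are read as the coefficients of a formal group law
in variables which commute up to the braiding. The product then lists the
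coefficients of the powers of this law, and its associativity follows by
raising one equality to the $n$-th power. The construction of quantum
multi-brace algebras from 2-braided algebras becomes a change of variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{JR}, Jian and Rosso introduced quantum multi-brace algebras, a
braided form of the $\mathbf{B}_\infty$-algebras studied by Loday and Ronco
\cite{LoR}. Such an algebra is a braided vector space $V$ with operations
$M_{pq}:V^{\otimes p}\otimes V^{\otimes q}\rightarrow V$, from which one
builds a product $\ast$ on $T(V)$. Their main theorem (\cite{JR}, Theorem
4.15) says that $\ast$ is associative and compatible with the braiding.
Together with deconcatenation it makes $T(V)$ a braided Hopf algebra. This
covers quantum shuffles \cite{Ro} and quantum quasi-shuffles \cite{JRZ}.

The proof in \cite{JR} has three stages. First, two inductions on
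multi-indices carry the braiding through the maps which make up $\ast$.
Next, $T(V)^{\otimes 3}$ is made a connected coalgebra by a result of
Hashimoto and Hayashi \cite{HH}, and the two triple products are shown to
be coalgebra maps. Lastly, the universal property of the tensor coalgebra
identifies them. Braid diagrams can shorten the first stage, but they leave
the other two in place. The universal property is also the tool in the
recent treatments of the unbraided case (\cite{FP}, \cite{GRT}), and in the
work on cotensor coalgebras by Ardizzoni and Menini \cite{AM} and by Fang
and Rosso \cite{FR}.

We replace all three stages by a computation with power series. We write
down three explicit operators $x,y,z$ which commute up to the braiding, and
form the series $M[x,y]$ with coefficients $M_{pq}$. The axioms say that
$M[x,y]$ again commutes with $z$ in this sense, that $x$ does so with
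$M[y,z]$, and that
$$M[M[x,y],z]=M[x,M[y,z]].$$
The $n$-th power of this equality is the associativity of $\ast$ in degree
$n$. The compatibility of $\ast$ with the braiding says only that powers of
commuting elements commute, and the compatibility with deconcatenation is
the rule $a^{m+n}=a^ma^n$. We need no coalgebra structure on
$T(V)^{\otimes 3}$, no universal property, and not even the coassociativity
of the braided coproduct of $T(V)^{\otimes 2}$. The braid relation is used
once, to compare $zy$ with $yz$.

The ingredients have a history. The dictionary between formal group laws
and connected Hopf algebras is classical, and formal Lie theory was
extended to Yang--Baxter symmetries by Gurevich \cite{Gu}. Our commutation
relation is the one between Majid's braided covectors, and formula
(\ref{power}) for the additive law is his braided binomial theorem
(\cite{Maj}, Proposition 3.2). Maps $T(V)\rightarrow V$ are treated as
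noncommutative Taylor series in, e.g., \cite{Mar}. Realizing monomials as
operators in order to see their independence is van der Waerden's trick.
What we add is the use of this calculus for an arbitrary law $M$, and the
proofs which result from it.

The plan is the following. Section 2 sets up power series in braided
variables. Section 3 proves the main theorem. Section 4, which is not
needed for it, applies the method to the construction of quantum
multi-brace algebras from 2-braided algebras (\cite{JR}, Theorem 5.3). From
\cite{JR} our proofs take only definitions.\\

\noindent\textbf{Notation.} The ground field $K$ has any characteristic,
and vector spaces have any dimension. We fix a braided vector space
$(V,\sigma)$. Thus $\sigma\in\mathrm{GL}(V\otimes V)$ satisfies
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, where $\sigma_i$ is
$\sigma$ acting on the factors $i$ and $i+1$. We put $T=T(V)$, write $\uo$
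for tensor products between copies of $T$, and write $\id_n$ for the
identity of $V^{\otimes n}$. The deconcatenation is
$\delta:T\rightarrow T\uo T$, and $\varepsilon:T\rightarrow K$ is the
projection.

Let $\beta_{ij}:V^{\otimes i}\otimes V^{\otimes j}\rightarrow
V^{\otimes j}\otimes V^{\otimes i}$ be the usual crossing of two blocks.
So $\beta_{11}=\sigma$, $\beta_{i0}=\beta_{0i}=\id_i$, and
\begin{equation}\label{hex}
\beta_{i+j,k}=(\beta_{ik}\otimes\id_j)(\id_i\otimes\beta_{jk}),\qquad
\beta_{i,j+k}=(\id_j\otimes\beta_{ik})(\beta_{ij}\otimes\id_k).
\end{equation}
These maps form an invertible operator $\beta$ on $T\uo T$. We put
$\Delta_\beta=(\id_T\otimes\beta\otimes\id_T)(\delta\otimes\delta)$, with
iterates $\Delta_\beta^{(0)}=\id$ and
$\Delta_\beta^{(n)}=(\Delta_\beta^{(n-1)}\otimes\id)\Delta_\beta$.

A \emph{braided algebra} is an associative unital algebra $(A,m)$ with a
braiding $\tau$ such that $\tau(1\otimes a)=a\otimes 1$,
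$\tau(a\otimes 1)=1\otimes a$ and
$$\tau(m\otimes\id)=(\id\otimes m)\tau_1\tau_2,\qquad
\tau(\id\otimes m)=(m\otimes\id)\tau_2\tau_1.$$
Braided coalgebras are defined dually. A \emph{braided Hopf algebra} is a
braided algebra and a braided coalgebra for the same $\tau$, with an
antipode, in which $1$ is group-like, the counit is multiplicative and
$\Delta m=(m\otimes m)\tau_2(\Delta\otimes\Delta)$.

\section{Power series in braided variables}

Let $C=T\uo T\uo T$. We identify its component
$C_{ijk}=V^{\otimes i}\uo V^{\otimes j}\uo V^{\otimes k}$ with
$V^{\otimes(i+j+k)}$. Put
$$E_n=\mathrm{Hom}(C,V^{\otimes n}\otimes C).$$
One may think of an element of $E_n$ as an operator which extracts $n$
letters from a triple of words. For $a\in E_m$, $b\in E_n$ and a linear map
$\varphi:V^{\otimes m}\rightarrow V^{\otimes l}$, define
$$ab=(\id_m\otimes b)\circ a\in E_{m+n},\qquad
\varphi\act{a}=(\varphi\otimes\id_C)\circ a\in E_l.$$
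This product is a composition of maps, so it is associative, with unit
$\id_C\in E_0$. We shall use freely the evident rules
\begin{equation}\label{rules}
\varphi\act{a}\,\psi\act{b}=(\varphi\otimes\psi)\act{ab},\qquad
\psi\act{\varphi\act{a}}=(\psi\varphi)\act{a}.
\end{equation}

\begin{definition}
1. For $a\in E_m$ and $b\in E_n$, we write $a\prec b$ if
$ba=\beta_{mn}\act{ab}$.

2. A \emph{variable} is an element of $E_1$ which strictly lowers the total
degree in $C$. For variables $a,b$ and a linear map
$f:T\uo T\rightarrow V^{\otimes n}$ with restrictions $f_{pq}$ to
$V^{\otimes p}\uo V^{\otimes q}$, we put
$$f[a,b]=\sum_{p,q\geq 0}f_{pq}\act{a^pb^q}\in E_n.$$
Series $f[a]$ and $f[a,b,c]$ are defined in the same way, for maps $f$ on
$T$ and on $C$.
\end{definition}

A product of more than $d$ variables kills the elements of degree $d$.
Hence these sums are finite on each element of $C$, and they can be
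multiplied term by term.

\begin{lemma}\label{products}
If $a\prec c$ and $b\prec c$, then $ab\prec c$. If $a\prec b$ and
$a\prec c$, then $a\prec bc$. In particular, $a\prec b$ implies
$a^p\prec b^q$ for all $p,q\geq 0$.
\end{lemma}

\begin{proof}
Let $a\in E_i$, $b\in E_j$ and $c\in E_k$. In the two cases we have,
respectively,
\begin{align*}
cab&=(\beta_{ik}\otimes\id_j)\act{acb}
=(\beta_{ik}\otimes\id_j)(\id_i\otimes\beta_{jk})\act{abc},\\
bca&=(\id_j\otimes\beta_{ik})\act{bac}
=(\id_j\otimes\beta_{ik})(\beta_{ij}\otimes\id_k)\act{abc}.
\end{align*}
Now use (\ref{hex}).
\end{proof}

Let $x$, $y$, $z$ be the variables which pull out the first letter of the
first, second and third word. On $C_{ijk}$ they are
\begin{align*}
x=\id&:C_{ijk}\rightarrow V\otimes C_{i-1,j,k},\\
y=\sigma_1\cdots\sigma_i&:C_{ijk}\rightarrow V\otimes C_{i,j-1,k},\\
z=\sigma_1\cdots\sigma_{i+j}&:C_{ijk}\rightarrow V\otimes C_{i,j,k-1},
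\end{align*}
and each is zero when its word is empty.

\begin{proposition}\label{generic}
We have $x\prec y$, $x\prec z$ and $y\prec z$. Moreover, a linear map
$f:C\rightarrow V^{\otimes n}$ is determined by the series $f[x,y,z]$.
\end{proposition}

\begin{proof}
We work on $C_{ijk}$. Both sides of each relation vanish unless the two
words concerned are nonempty. When they are nonempty,
\begin{align*}
xy&=\sigma_2\cdots\sigma_i,& yx&=\sigma_1\cdots\sigma_i,\\
xz&=\sigma_2\cdots\sigma_{i+j},& zx&=\sigma_1\cdots\sigma_{i+j},\\
yz&=(\sigma_2\cdots\sigma_{i+j})(\sigma_1\cdots\sigma_i),&
zy&=(\sigma_2\cdots\sigma_{i+1})(\sigma_1\cdots\sigma_{i+j}).
\end{align*}
In each line the right entry is $\sigma_1$ times the left one. In the last
line this holds because $j\geq1$ and the braid relation gives
$(\sigma_1\cdots\sigma_{i+j})\sigma_r
=\sigma_{r+1}(\sigma_1\cdots\sigma_{i+j})$ for $r<i+j$.

Next, $(\id\otimes\varepsilon^{\otimes3})\circ(x^iy^jz^k)$ vanishes on all
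components but $C_{ijk}$. There it is the identity, since the letters are
pulled out from left to right and never cross. Hence
$(\id_n\otimes\varepsilon^{\otimes3})\circ f[x,y,z]=f$.
\end{proof}

So we may \emph{compare coefficients} in series in $x,y,z$, and in
particular in series which involve only some of them. The next lemma
expresses $\Delta_\beta$ and the compatibility with $\beta$ in terms of
series.

\begin{lemma}\label{dictionary}
Let $f:T\uo T\rightarrow V^{\otimes n}$ and
$g:T\uo T\rightarrow V^{\otimes m}$ be linear maps.

1. For variables $a\prec b$, we have
$f[a,b]\,g[a,b]=\big((f\otimes g)\Delta_\beta\big)[a,b]$.

2. For each $k\geq0$,
\begin{align*}
f[x,y]\prec z^k&\iff
\beta_{nk}(f_{ij}\otimes\id_k)=(\id_k\otimes f_{ij})\beta_{i+j,k}
\ \text{ for all }i,j\geq0,\\
x^k\prec f[y,z]&\iff
\beta_{kn}(\id_k\otimes f_{ij})=(f_{ij}\otimes\id_k)\beta_{k,i+j}
\ \text{ for all }i,j\geq0.
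\end{align*}
\end{lemma}

\begin{proof}
1. Since $a^r\prec b^q$, we have
$a^pb^qa^rb^s=(\id_p\otimes\beta_{rq}\otimes\id_s)\act{a^{p+r}b^{q+s}}$.
The map in front of the bracket is the component of $\Delta_\beta$ with
values in $V^{\otimes p}\uo V^{\otimes q}\uo V^{\otimes r}\uo V^{\otimes s}$.
Apply $f_{pq}\otimes g_{rs}$ and sum.

2. Since $x^iy^j\prec z^k$, the two sides of the first equality are the
coefficients of $x^iy^jz^k$ in $\beta_{nk}\act{f[x,y]z^k}$ and in
$z^kf[x,y]$. Since $x^k\prec y^iz^j$, the two sides of the second are the
coefficients of $x^ky^iz^j$ in $\beta_{kn}\act{x^kf[y,z]}$ and in
$f[y,z]x^k$.
\end{proof}

\section{Quantum multi-brace algebras}

Consider a linear map $M:T\uo T\rightarrow V$ whose components satisfy
\begin{equation}\label{normal}
M_{10}=M_{01}=\id_V,\qquad M_{n0}=M_{0n}=0\quad(n\neq1).
\end{equation}
The product $u\ast v=\mu(u\uo v)$ attached to $M$ in \cite{JR} is
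$$\mu=\sum_{n\geq0}\mu_n,\qquad \mu_0=\varepsilon\otimes\varepsilon,\qquad
\mu_n=M^{\otimes n}\Delta_\beta^{(n-1)}:T\uo T\rightarrow V^{\otimes n}
\quad(n\geq1).$$
The component $\mu_{n,pq}$ of $\mu_n$ vanishes for $n>p+q$, because
$M_{00}=0$. For the same reason $M[a,b]$ is a variable whenever $a$ and $b$
are. We put
$$F=M[x,y],\qquad G=M[y,z].$$

\begin{proposition}\label{powers}
For variables $a\prec b$ and $n\geq0$,
\begin{equation}\label{power}
M[a,b]^n=\mu_n[a,b].
\end{equation}
Consequently $1$ is a unit for $\ast$, and for every linear map
$f:T\uo T\rightarrow V^{\otimes n}$,
\begin{equation}\label{subst}
f[F,z]=\big(f(\mu\otimes\id_T)\big)[x,y,z],\qquad
f[x,G]=\big(f(\id_T\otimes\mu)\big)[x,y,z].
\end{equation}
\end{proposition}

\begin{proof}
We have $\mu_0[a,b]=\id_C$ and $\mu_{n+1}=(\mu_n\otimes M)\Delta_\beta$, so
Lemma \ref{dictionary}.1 gives (\ref{power}). By (\ref{normal}),
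$M[x,0]=x=M[0,x]$. As $x\prec0$ and $0\prec x$, taking $n$-th powers gives
$\mu_n[x,0]=x^n=\mu_n[0,x]$, which is the unit law. Finally,
$$f[F,z]=\sum_{r,k}f_{rk}\act{\mu_r[x,y]\,z^k}
=\sum_{i,j,k}\sum_r f_{rk}(\mu_{r,ij}\otimes\id_k)\act{x^iy^jz^k},$$
and $f[x,G]$ is expanded in the same way, using $G^r=\mu_r[y,z]$.
\end{proof}

\begin{definition}[\cite{JR}, Definition 4.9]
The triple $(V,M,\sigma)$ is a \emph{quantum multi-brace algebra} if $M$
satisfies (\ref{normal}) and, for all $i,j,k\geq1$, the \emph{braid
condition}
\begin{equation}\label{braid}
\begin{aligned}
\beta_{1k}(M_{ij}\otimes\id_k)&=(\id_k\otimes M_{ij})\beta_{i+j,k},\\
\beta_{k1}(\id_k\otimes M_{ij})&=(M_{ij}\otimes\id_k)\beta_{k,i+j},
\end{aligned}
\end{equation}
and the \emph{associativity condition}
\begin{equation}\label{assoc}
\sum_{r=1}^{i+j}M_{rk}(\mu_{r,ij}\otimes\id_k)
=\sum_{l=1}^{j+k}M_{il}(\id_i\otimes\mu_{l,jk}).
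\end{equation}
\end{definition}

\begin{proposition}\label{law}
Under (\ref{normal}), the triple $(V,M,\sigma)$ is a quantum multi-brace
algebra if and only if
\begin{equation}\label{fgl}
F\prec z,\qquad x\prec G,\qquad M[F,z]=M[x,G].
\end{equation}
\end{proposition}

\begin{proof}
If $i$ or $j$ is zero, then $M_{ij}$ is $0$ or $\id_V$, and (\ref{braid})
is automatic. So by Lemma \ref{dictionary}.2 the braid condition says that
$F\prec z^k$ and $x^k\prec G$ for all $k\geq 1$. By Lemma \ref{products}
the case $k=1$ implies the others.

Condition (\ref{assoc}) says that $M(\mu\otimes\id_T)=M(\id_T\otimes\mu)$
on $C_{ijk}$. If one of $i,j,k$ is zero, this equality holds by the unit
law. So by (\ref{subst}) the associativity condition says that
$M[F,z]=M[x,G]$.
\end{proof}

\begin{theorem}[Jian--Rosso]\label{main}
For every quantum multi-brace algebra $(V,M,\sigma)$, the triple
$(T(V),\ast,\beta)$ is a braided algebra. With the coproduct $\delta$ it is
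a braided Hopf algebra.
\end{theorem}

\begin{proof}
\emph{Associativity.} Raise $M[F,z]=M[x,G]$ to the $n$-th power. Since
$F\prec z$ and $x\prec G$, formula (\ref{power}) gives
$\mu_n[F,z]=\mu_n[x,G]$. By (\ref{subst}) this means that
$\mu_n(\mu\otimes\id_T)=\mu_n(\id_T\otimes\mu)$. Now sum over $n$.

\emph{Braiding.} By Lemma \ref{products}, $\mu_n[x,y]=F^n\prec z^k$ and
$x^k\prec G^n=\mu_n[y,z]$ for all $n,k\geq0$. By Lemma \ref{dictionary}.2
and (\ref{hex}), these relations are the components of
$$\beta(\mu\otimes\id_T)=(\id_T\otimes\mu)\beta_1\beta_2,\qquad
\beta(\id_T\otimes\mu)=(\mu\otimes\id_T)\beta_2\beta_1.$$
The conditions on the unit hold because $\beta_{0k}=\beta_{k0}=\id_k$. The
well-known relation $\beta_1\beta_2\beta_1=\beta_2\beta_1\beta_2$ comes
from reordering $z^ky^jx^i$ into $x^iy^jz^k$ in the two possible ways. This
proves the first assertion.

\emph{Hopf structure.} The identities (\ref{hex}) say that
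$(T,\delta,\beta)$ is a braided coalgebra. By (\ref{power}) and Lemma
\ref{dictionary}.1, the equality $F^{m+n}=F^mF^n$ means that
$\mu_{m+n}=(\mu_m\otimes\mu_n)\Delta_\beta$. Hence
$\delta\mu=(\mu\otimes\mu)\Delta_\beta$. Also
$\varepsilon\mu=\varepsilon\otimes\varepsilon$ and $1$ is group-like. The
antipode is given by the usual series: the map
$N(u)=\varepsilon(u)1-u$ kills $1$, so its $n$-th convolution power kills
$V^{\otimes d}$ for $n>d$, and the sum of these powers over $n\geq0$ is the
convolution inverse of $\id_T$.
\end{proof}

\begin{remark}
Let $\nu:T\uo T\rightarrow T$ satisfy
$\varepsilon\nu=\varepsilon\otimes\varepsilon$ and
$\delta\nu=(\nu\otimes\nu)\Delta_\beta$. Its projections $\nu_n$ to
$V^{\otimes n}$ obey $\nu_{n+1}=(\nu_n\otimes\nu_1)\Delta_\beta$. So $\mu$
is the only such map with $\nu_1=M$, which is the other description of
$\ast$ given in \cite{JR}.
\end{remark}

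\begin{example}
1. The additive law $M[a,b]=a+b$ plainly satisfies (\ref{fgl}). It gives
the quantum shuffle algebra.

2. If $(V,m,\sigma)$ is a braided algebra, the multiplicative law
$M[a,b]=a+b+m\act{ab}$ gives the quantum quasi-shuffle algebra. Here both
$M[F,z]$ and $M[x,G]$ are equal to
$x+y+z+m\act{xy+xz+yz}+m(m\otimes\id_V)\act{xyz}$.
\end{example}

\section{The construction from 2-braided algebras}

Following \cite{JR}, we call $(V,\diamond,\cdot,\sigma)$ a \emph{unital
2-braided algebra} if $(V,\diamond,\sigma)$ and $(V,\cdot,\sigma)$ are
braided algebras with a common unit $\eta:K\rightarrow V$. Let
$\pi:T\rightarrow V$ have components $\pi_0=\eta$ and
$\pi_n(v_1\otimes\cdots\otimes v_n)=v_1\cdot\ldots\cdot v_n$. Jian and
Rosso define $M$ by (\ref{normal}) and by the following recursion on $p+q$:
$$M_{pq}=\diamond(\pi_p\otimes\pi_q)-\sum_{n=2}^{p+q}\pi_n\,\mu_{n,pq}
\qquad(p,q\geq1).$$
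Together with the unit law of Proposition \ref{powers}, it says that
\begin{equation}\label{twist}
\pi\mu=\diamond(\pi\otimes\pi).
\end{equation}
In the unbraided case, G\'alvez-Carrillo, Ronco and Tonks \cite{GRT}
recognized this structure as a twisting of a quasi-shuffle product. The
change of variable below is the counterpart of their twisting.

\begin{theorem}[Jian--Rosso]
With this $M$, the triple $(V,M,\sigma)$ is a quantum multi-brace algebra.
\end{theorem}

\begin{proof}
By (\ref{rules}), $a\cdot b=\cdot\act{ab}$ and
$a\diamond b=\diamond\act{ab}$ are associative products on $E_1$, with
common unit $e=\eta\act{\id_C}$. For a variable $a$, the series
$\pi[a]=e+a+a\cdot a+\cdots$ is the inverse of $e-a$ in $(E_1,\cdot)$. In
particular it determines $a$. For variables $a\prec b$, formulas
(\ref{power}) and (\ref{twist}) give
\begin{equation}\label{change}
\pi[M[a,b]]=(\pi\mu)[a,b]=\pi[a]\diamond\pi[b].
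\end{equation}
The element $w=e-\pi[a]\diamond\pi[b]$ is a variable, and taking inverses
in (\ref{change}) yields $M[a,b]=e-\pi[w]$. So $M[a,b]$ is built from
$e,a,b$ by the two products and by linear combinations which are finite on
each element of $C$.

The set $\{a\in E_1\mid a\prec z\}$ is stable under such combinations. It
contains $x$ and $y$, and it contains $e$ because
$\sigma(\eta\otimes\id_V)=\id_V\otimes\eta$. It is also stable under either
product $m$: if $a\prec z$ and $b\prec z$, then $ab\prec z$, and so
$$z\,m\act{ab}=(\id_V\otimes m)\sigma_1\sigma_2\act{abz}
=\sigma(m\otimes\id_V)\act{abz}=\sigma\act{m\act{ab}\,z}.$$
Hence $F\prec z$. The other two axioms of a braided algebra give in the
same way that $\{a\in E_1\mid x\prec a\}$ contains $G$.

We may therefore apply (\ref{change}) to the pairs $(F,z)$ and $(x,G)$:
$$\pi[M[F,z]]=(\pi[x]\diamond\pi[y])\diamond\pi[z]
=\pi[x]\diamond(\pi[y]\diamond\pi[z])=\pi[M[x,G]].$$
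Thus $M[F,z]=M[x,G]$, and Proposition \ref{law} completes the proof.
\end{proof}

\end{document}
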